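\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{The sharp rate of barrier crossing under very slow external noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An overdamped particle in a smooth potential well is driven by external noise of long correlation time $\tau_c$. The noise is a one-dimensional diffusion, which need not be Gaussian, and the potential is not linearized. The mean escape time is the mean time the noise needs to exceed the largest restoring force $F$ by a small shift. We prove that this shift is given, uniformly in the noise strength, by one universal function built from the ground state of a random Schr\"odinger operator. It is of order $\tau_c^{-2/5}$ at fixed noise variance and crosses over to $\tau_c^{-2/3}$ for weak noise. The same function gives the rate, prefactor included, whenever the noise intensity stays away from zero. For Ornstein--Uhlenbeck noise of fixed intensity $D$ the rate is asymptotic to $C_1\tau_c^{-2/3}\exp[-F^2\tau_c/2D-C_2\tau_c^{1/3}/D]$, and both constants are identified.
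\end{abstract}

\maketitle

\section{Introduction}

In Kramers' theory \cite{kramers} the random force varies much faster than the particle it drives, and the rate of escape is set by the height of the barrier. A force of external origin may instead be the slowest variable in the problem. The particle then follows a slowly moving equilibrium, and it can leave the well only after the noise has exceeded the largest restoring force $F$.

Banik, Ray Chaudhuri and Ray \cite{banik} asked for the escape rate in this regime without assuming Gaussian noise. They used an approximate third order evolution equation and a linearized potential, and obtained a rate with a turnover in the dissipation.

More is known for Ornstein--Uhlenbeck noise of intensity $D$ and correlation time $\tau_c$. The adiabatic estimate identifies escape with the arrival of the noise at $F$ \cite{tg,hjm,caprini}. Path integral calculations at weak noise \cite{bm,bmn} add a term of order $\tau_c^{1/3}/D$ to the exponent, so this estimate misses an unbounded factor. The sharpest large-$\tau_c$ formula we know is that of Ref.~\cite{bmn} and of Woillez, Kafri and Lecomte \cite{wkl}. It gives the exponent, by formal matched expansions with $D\to0$ taken first, and has an undetermined remainder of order $1/D$. Prefactors have been studied for $D\to0$ at fixed $\tau_c$ \cite{lm}, and recently with added thermal noise \cite{seinen}. On the rigorous side, Bergeot, Berglund and Zogheib \cite{bbz} treat small noise on a slow variable that drifts through the threshold. In the escape problem the drift points away from it.

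Two questions thus remain. The first is how the adiabatic estimate must be corrected for a general noise law and strength. The second is the value of the rate itself, and not only of its logarithm, as $\tau_c\to\infty$ at fixed $D$. We answer both for diffusion noise.

The argument has three steps. In Sec.~II we pass to coordinates in which the noise is exactly a Brownian motion with drift. In Sec.~III we find how high a single noise peak must be to carry the particle over. In Sec.~IV we sum over peaks and obtain the main results, Eqs.~(\ref{main1}), (\ref{main2}) and (\ref{ou}). They are summarized in Sec.~V. Three appendices complete the proofs.

\section{Motion of a particle in a force field driven by slow noise}

We consider $\beta\dot x=-V'(x)+\xi$, where $\beta$ is the dissipation constant. Measuring time in units of $\tau_c$ and putting $\epsilon=\beta/\tau_c$, we have
\begin{equation}\label{model}
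\epsilon\dot x=\xi-V'(x),\qquad d\xi=-f(\xi)\,dt+\sigma g(\xi)\,dW,\qquad \xi(0)=0 .
\end{equation}
The second equation is read in the It\^o sense, and $0<\sigma\le1$. We make two assumptions.

(i) $V$ is $C^5$ on $(-\infty,x_e]$. There is a point $x_c<x_e$ with $F=V'(x_c)>0$ such that
\[
G(x)\equiv F-V'(x_c+x)\ge cx^2\qquad(x\le x_e-x_c).
\]
We put $a=-V'''(x_c)/2>0$. The particle starts at any $x(0)\le x_c$, and the escape time $T$ is its first arrival at $x_e$. The cubic well and the quartic double well are covered, with $x_e$ at the barrier top or, in the second case, at the other minimum.

(ii) $f$ and $g$ are $C^2$, $g$ lies between two positive constants, and $\xi f(\xi)>0$ for $\xi\ne0$. With $U(\xi)=2\int_0^\xi f/g^2$, the function $e^{-U}$ is integrable. The stationary density, proportional to $g^{-2}e^{-U/\sigma^2}$, may be skewed and may have power-law tails.

Below, $c$ and $C$ are positive constants independent of $\epsilon$ and $\sigma$. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it lies between $c$ and $C$.

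The mean time the noise needs to reach a level $z>0$ is
\begin{equation}\label{calT}
{\cal T}(z)=\int_0^zM\,dS,\qquad S(z)=\int_0^ze^{U/\sigma^2},\qquad M(z)=\int_{-\infty}^z\frac{2e^{-U/\sigma^2}}{\sigma^2g^2}.
\end{equation}
The adiabatic estimate is $\langle T\rangle\approx{\cal T}(F)$. The correction will depend on
\begin{equation}\label{par}
\kappa=\frac{S'(F)}{S(F)},\qquad \delta=\left(\frac{\epsilon^2\sigma^4g(F)^4}{a}\right)^{1/5},\qquad \mu=\frac{\kappa\delta}{2}.
\end{equation}
Put $R=M(F)S(F)$ and $\phi(z)=\kappa^{-1}\ln[S(z)/S(F)]$. Appendix A shows that $\kappa\asymp\sigma^{-2}$ and that, for $z$ near $F$ and uniformly in $\sigma$,
\begin{equation}\label{local}
\phi'(z)=1+O(z-F),\qquad {\cal T}(z)-{\cal T}(F)=R\,(e^{\kappa\phi(z)}-1)\,[1+O(z-F)].
\end{equation}

To prove a limit as $\epsilon\to0$ uniformly in $\sigma$, it suffices to treat sequences $(\epsilon,\sigma)$ along which $\mu$ has a finite or infinite limit. We choose a unit of force $d$ and two numbers $s,v$ accordingly:
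\begin{align*}
&\text{case A:}&&\mu\to\mu_0\in[0,\infty),&&d=\delta,&&s=1,&&v=\mu;\\
&\text{case B:}&&\mu\to\infty,&&d=\delta\mu^{2/3},&&s=\mu^{-5/6},&&v=1.
\end{align*}
In both cases $d\to0$. We write
\[
b=\sqrt d,\qquad L=\ln^2b,\qquad k=\kappa d=2v/s^2,\qquad t_0=\epsilon/\sqrt{ad}.
\]
If $\mu$ does not tend to zero, then $\sigma\to0$. In case B we have $d\asymp\epsilon^{2/3}$ and $kb\asymp\epsilon/\sigma^2$.

While $\xi>0$, introduce $Y=\phi(\xi)/d$ and $X=(x-x_c)\sqrt{a/d}$, and a new clock that runs at the rate $t_0^{-1}[\phi'(\xi)g(\xi)/g(F)]^2$. Since $S(\xi)$ is a local martingale, It\^o's formula gives, in the new clock,
\begin{equation}\label{scaled}
dY=-v\,dt+s\,dW,\qquad \dot X=\alpha\,G_b(X)+\tilde\alpha\,Y .
\end{equation}
These equations are exact. Here $\alpha=[g(F)/(\phi'g)]^2$ and $\tilde\alpha=\alpha(\xi-F)/\phi$ both equal $1+O(b^2L)$ while $|Y|\le L$. The function $G_b(X)=b^{-2}G(bX/\sqrt a)$ satisfies $G_b\ge cX^2$ up to the exit point. For small $|bX|$,
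\begin{equation}\label{Gb}
G_b(X)=X^2+\gamma bX^3+O(b^2X^4),\qquad G_b''\ge1,
\end{equation}
where the constant $\gamma$ depends only on $V$.

\section{The solution near the inflection point: critical height of a noise peak}

\subsection{The associated Schr\"odinger problem}

Write a noise peak as $Y=m-Z(t)$, with height $m$ and shape $Z$. For $b=0$ the equation for $X$ is of Riccati type, and we use its familiar relation to a Schr\"odinger equation \cite{fl}. Escape criteria for smooth deterministic overshoots were obtained in Ref.~\cite{rks}. Here the peaks are rough, and we also need the term of order $b$.

Let ${\cal C}_K$ be the set of continuous functions on the line with
\[
|t|^{1/3}-K\le Z(t)\le K(1+|t|).
\]
In this subsection and the next, constants may depend on $K$. Let $\Lambda=\Lambda(Z)$ be the lowest eigenvalue of $-d^2/dt^2+Z$, and let $\psi>0$ be its normalized eigenfunction. A fixed trial function shows that $|\Lambda|\le C$. With $\rho=\psi^2$ and $u=-\dot\psi/\psi$,
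\begin{equation}\label{ric}
\dot u=u^2+\Lambda-Z,\qquad \dot\rho=-2u\rho .
\end{equation}

We shall use the following elementary fact. If $X$ is finite on $[t-1,t+1]$ and $H\ge1$, then
\begin{equation}\label{apriori}
\dot X\ge cX^2-H\ \text{ on }[t-1,t+1]\quad\Longrightarrow\quad |X(t)|\le C\sqrt H .
\end{equation}
Indeed, a larger value would give $\dot X\ge cX^2/2$ and blow-up within unit time, forward or backward. In particular $|u|\le C(1+|t|)^{1/2}$.

Choose $t_K$ so that $Z-\Lambda\ge2$ for $|t|\ge t_K$. If $u<1$ at some $t\ge t_K$, Eq.~(\ref{ric}) drives $u$ below $-1$ and keeps it there, so $\psi$ is not normalizable. Hence $u\ge1$ for $t\ge t_K$, and likewise $u\le-1$ for $t\le-t_K$. It follows that
\begin{equation}\label{decay}
\rho(0)\le C,\qquad \rho(t')\le C\rho(t)e^{-2|t'-t|}\quad\text{for $t$ between $0$ and $t'$}.
\end{equation}
Suppose that $|y(t)|\le C(1+|t|)^j$ and $\int\rho y=0$. Integrating from the nearer end of the line, we find that
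\begin{equation}\label{solve}
w=\frac1\rho\int_{-\infty}^t\rho y\quad\text{satisfies}\quad \dot w=2uw+y,\qquad |w|\le C(1+|t|)^j .
\end{equation}

Finally put $\Gamma(Z)=\int\rho u^3$. This is bounded on ${\cal C}_K$ and vanishes for even $Z$. Both $\Lambda$ and $\Gamma$ are continuous on ${\cal C}_K$ under locally uniform convergence. To see this, extract a limit of $(\Lambda,u)$ by the Arzel\`a--Ascoli theorem. The limit solves (\ref{ric}) and gives a positive normalizable $\psi$, which must be the ground state. The integral $\Gamma$ then converges by (\ref{decay}).

\subsection{The critical height}

Let $Z\in{\cal C}_K$ with $Z\ge0=Z(0)$, and let $0\le m\le L$. Let $t_-<0<t_+$ be the times nearest to zero at which $Z=m+L$, so that
\[
L/K-1\le|t_\pm|\le(2L+K)^3 .
\]
Consider Eq.~(\ref{scaled}) on $I=[t_-,t_+]$ with $Y=m-Z$. We call the peak \emph{decisive} if every solution escapes during $I$. We call it \emph{harmless} if every solution with $X(t_-)\le0$ does not escape and ends with $X(t_+)\le0$. Define
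\[
m_*=\Lambda(Z)-\gamma b\,\Gamma(Z).
\]
\emph{For $b$ below a constant depending on $K$,}
\begin{equation}\label{crit}
m\ge m_*+b^{3/2}\ \Rightarrow\ \text{decisive},\qquad m\le m_*-b^{3/2}\ \Rightarrow\ \text{harmless}.
\end{equation}
In the proof $N$ is a fixed exponent that may change from line to line. Note that $e^{-cL}$ is smaller than any power of $b$.

(i) Suppose that some solution does not escape. By (\ref{apriori}), $|X|\le C\sqrt L$ on $I'=[t_-+1,t_+-1]$. There the difference $\eta=X-u$ obeys
\[
\dot\eta-2u\eta=\eta^2+\gamma bX^3+m-\Lambda+O(b^2L^N).
\]
Since $|X^3-u^3|\le CL^N|\eta|$, completing the square gives $\eta^2+\gamma b(X^3-u^3)\ge-Cb^2L^N$. Therefore
\[
\frac{d}{dt}(\rho\eta)\ge\rho\,(m-\Lambda+\gamma bu^3-Cb^2L^N).
\]
Integrate over $I'$. By (\ref{decay}) the boundary terms and the omitted tails are $O(e^{-cL})$. We obtain $m-m_*\le Cb^2L^N<b^{3/2}$, which proves the first implication.

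(ii) Suppose that $m\le m_*-b^{3/2}$. Take $w$ from (\ref{solve}) with $y=\gamma(u^3-\Gamma)$, and put $\bar X=u+bw$. On $I$ we have $|\bar X|\le CL^N$, while the exit point is at a distance of order $1/b$. Define
\[
{\rm Res}[X]=\dot X-\alpha G_b(X)-\tilde\alpha(m-Z).
\]
Equations (\ref{Gb}), (\ref{ric}) and (\ref{solve}) give
\[
{\rm Res}[\bar X]=m_*-m+O(b^2L^N)\ge b^{3/2}/2 .
\]
To meet the boundary conditions, let $\chi(t)=\tanh^2\min(t-t_-,t_+-t)$, so that $|\dot\chi|=2\sqrt\chi\,(1-\chi)$. From $G_b(0)=0$ and $G_b''\ge1$ we have
\[
G_b(\chi\bar X)\le\chi G_b(\bar X)-\tfrac12\chi(1-\chi)\bar X^2 .
\]
Using $\alpha\ge\frac12$ and $\frac14\chi\bar X^2-2\sqrt\chi\,|\bar X|\ge-4$, we find
\[
{\rm Res}[\chi\bar X]\ge\chi\,{\rm Res}[\bar X]+(1-\chi)\,[\tilde\alpha(Z-m)-4].
\]
Since $m\le C$, the last bracket is positive outside a fixed interval. Inside that interval it is bounded and $1-\chi=O(e^{-cL})$. Thus $\chi\bar X$ is a supersolution that vanishes at $t_\pm$. Every solution with $X(t_-)\le0$ stays below it, which proves the second implication.

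\subsection{The transmission factor}

Let ${\bf B}(t)$ be a three-dimensional Brownian motion on the whole line, with ${\bf B}(0)=0$, and let ${\bf n}$ be a unit vector. We define
\begin{equation}\label{pdef}
Z_\mu(t)=|{\bf B}(t)+\mu t\,{\bf n}|,\qquad p(\mu)=\big\langle e^{-2\mu\Lambda(Z_\mu)}\big\rangle,\qquad \ell(\mu)=-\frac{\ln p(\mu)}{2\mu},
\end{equation}
and $\ell(0)=\langle\Lambda(Z_0)\rangle$. These functions do not depend on $V$, $f$ or $g$.

On each half line $Z_\mu$ solves $dZ=\mu\coth(\mu Z)\,dt+dW$ \cite{rp}. The drift decreases in $Z$, and its $\mu$-derivative lies between $0$ and $1$. Using the same $W$ for all $\mu$, we may therefore arrange that
\begin{equation}\label{couple}
0\le Z_{\mu'}-Z_\mu\le(\mu'-\mu)|t|\qquad(\mu'\ge\mu).
\end{equation}
Almost surely $|t|^{1/3}\le Z_0\le|t|$ for large $|t|$ \cite{de}. So for bounded $\mu$ all the $Z_\mu$ lie in one random class ${\cal C}_K$. Also $0<\Lambda(Z_\mu)\le C+\max_{|t|\le1}Z_\mu$. By dominated convergence, $\ell$ is finite, positive and continuous on $[0,\infty)$.

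Brownian scaling shows that in both cases A and B
\begin{equation}\label{pscaled}
p(\mu)=\big\langle e^{-k\Lambda(Z)}\big\rangle,\qquad Z(t)=|s{\bf B}(t)+vt\,{\bf n}| .
\end{equation}
For large $\mu$ this average is governed by
\begin{equation}\label{var}
{\cal E}_*=\min{\cal E}(\rho),\qquad {\cal E}(\rho)=\int\big[\dot\psi^2+P(1-P)\big]dt,\qquad P(t)=\int_{-\infty}^t\rho ,
\end{equation}
where $\rho=\psi^2$ ranges over probability densities. A Gaussian trial density gives ${\cal E}_*\le\frac34(4/\pi)^{1/3}<0.813$.

Appendix B shows that in case B the average (\ref{pscaled}) concentrates on a single \emph{even} shape $Z_*$. Appendix C shows that
\begin{equation}\label{pasym}
p(\mu)\sim A\,\mu^{-5/6}\exp(-2{\cal E}_*\mu^{5/3})\qquad(\mu\to\infty),
\end{equation}
where the universal number $A>0$ is given by Eq.~(\ref{A}).

\section{Dynamics of barrier crossing}

\subsection{Calculation of bounds on the mean escape time}

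Let $z_-$ be the noise level at which $Y=-L$. After the noise first reaches $z_-$, divide its path into independent cycles. A cycle runs from $z_-$ until the noise hits $F$, and then until it returns to $z_-$. By (\ref{local}) the first part has mean duration
\begin{equation}\label{Theta}
\Theta={\cal T}(F)-{\cal T}(z_-)\sim Rk\Sigma,\qquad \Sigma=\frac{1-e^{-kL}}{k}.
\end{equation}
Each cycle contains exactly one excursion above $z_-$ that reaches $F$. This is its peak. Let $p_-$ be the probability that the peak is decisive, and $p_+\ge p_-$ the probability that it is not harmless.

While $\xi\le F$ the particle cannot cross $x_c$ from the left. Hence it cannot escape before the first peak that is not harmless has reached $F$. On the other hand, it escapes at the latest during the first decisive peak.

Let $t_*$ be a bound, valid for every position of the particle, on the mean time from $\xi=F$ until either escape or the return of the noise to $z_-$. Summing over cycles with Wald's identity gives
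\begin{equation}\label{wald}
\Theta\Big(\frac1{p_+}-1\Big)\le\langle T\rangle-{\cal T}(F)\le\Theta\Big(\frac1{p_-}-1\Big)+\frac{t_*}{p_-}.
\end{equation}

We next need the law of a peak. Since $e^{kY}$ is a martingale, its height satisfies
\begin{equation}\label{height}
\Prob(m>y)=\frac{\Sigma}{\Sigma+\Xi(y)},\qquad \Xi(y)=\frac{e^{ky}-1}{k}\qquad(y\ge0).
\end{equation}
For $v=0$ its shape is given by Williams' decomposition \cite{ry}. Given $m$, the two halves of $m-Y$, read outward from the maximum, are independent copies of $|s{\bf B}|$ stopped at the level $m+L$.

A drift multiplies the weight of an excursion by $\exp[-v^2(t_+-t_-)/2s^2]$. Up to normalization, the same factor turns the stopped processes $|s{\bf B}|$ into $|s{\bf B}+vt\,{\bf n}|$ \cite{rp}. Thus a peak has the law of $m-Z$ on $I$, with $Z$ as in (\ref{pscaled}) and independent of $m$.

\subsection{Calculation of the escape rate}

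Define the shift of the threshold, $\Delta$, by $\langle T\rangle={\cal T}(F+\Delta)$. We now prove two statements.

\emph{As $\epsilon\to0$, uniformly in $0<\sigma\le1$,}
\begin{equation}\label{main1}
\Delta\sim\delta\,\ell(\mu).
\end{equation}
\emph{For every $c_0>0$, as $\epsilon\to0$, uniformly in $c_0\epsilon\le\sigma^2\le1$,}
\begin{equation}\label{main2}
\frac1{\langle T\rangle}\sim\frac{p(\mu)}{{\cal T}(F)}.
\end{equation}

\emph{Case A.} Suppose that $Y\ge y_0$ during an interval of length $t_0/2$ of the original time. In units of $t_0$ we then have $\dot X\ge cX^2+y_0/2$. Fix $y_0$ so large that this forces every solution to escape. In particular, a peak is decisive if $y_0\le Y\le L$ during one unit of the new clock.

We first bound $t_*$. Starting from $y\in[0,2y_0]$, the Green function of $Y$ on $(-L,2y_0)$ is at most $2(2y_0-y)$. The mean exit time from this interval is therefore $O(L)$. At each arrival at $2y_0$, wait for an original time $t_0/2$, or until $Y$ falls to $y_0$ if that comes first. With probability at least $c$ it does not fall, and the particle escapes. Otherwise we repeat the procedure. Since $t_0\asymp k\delta$ and $R\ge c$,
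\begin{equation}\label{tstar}
t_*\le CLt_0=o(Rk).
\end{equation}

Let $q_+(y)$ be the probability that a peak of height $y$ is harmless, and $q_-(y)\ge q_+(y)$ the probability that it is not decisive. By (\ref{height}),
\[
\Sigma\,(1-p_\pm)=\int_0^\infty q_\pm(y)\,\frac{e^{ky}\,dy}{[1+\Xi(y)/\Sigma]^2}.
\]
Because $\Sigma\le1/k$ and $1/\Sigma\to2\mu_0$, the weight is at most one and tends to $e^{-2\mu_0y}$. By (\ref{crit}), (\ref{couple}) and the continuity of $\Lambda$, both $q_\pm(y)$ tend to $\Prob[\Lambda(Z_{\mu_0})>y]$ for almost every $y$.

For $2y_0\le y\le L$, the choice of $y_0$ gives
\[
q_-(y)\le\Prob\Big(\max_{0\le t\le1}Z>y/2\Big)\le Ce^{-cy^2}.
\]
A peak higher than $L$ is decisive unless $Y$ leaves $(y_0,L)$ within unit time after reaching $L/2$. Such peaks contribute at most $C\Sigma e^{-cL^2}$, which tends to zero because $\Sigma\le L$. Dominated convergence now yields
\[
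\Sigma\,(1-p_\pm)\to\Big\langle\int_0^{\Lambda(Z_{\mu_0})}e^{-2\mu_0y}\,dy\Big\rangle=\lim\frac{1-p(\mu)}{2\mu}>0 .
\]
In particular $p_\pm\to p(\mu_0)$. Inserting this, (\ref{Theta}) and (\ref{tstar}) in (\ref{wald}), with $k=2\mu$, we obtain
\begin{equation}\label{caseA}
\langle T\rangle-{\cal T}(F)\sim R\,\big(e^{2\mu\ell(\mu)}-1\big).
\end{equation}

For each fixed $\theta>0$, Eq.~(\ref{local}) gives ${\cal T}(F+\theta\delta\ell)-{\cal T}(F)\sim R(e^{2\theta\mu\ell}-1)$. Since ${\cal T}$ is increasing, (\ref{main1}) follows. If $\mu_0>0$, then $\sigma\to0$ and $R\sim{\cal T}(F)$ by Appendix A, so (\ref{caseA}) gives (\ref{main2}). If $\mu_0=0$, the same conclusion follows from $R\asymp{\cal T}(F)$ and $p(\mu)\to1$.

\emph{Case B.} Here $\sigma\to0$. Appendix A gives $t_*\le C/\sigma^2=o(R)$, and $\Theta\sim R\sim{\cal T}(F)$. Equation (\ref{wald}) becomes
\begin{equation}\label{caseB}
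[1+o(1)]\,R/p_+\le\langle T\rangle\le[1+o(1)]\,R/p_- .
\end{equation}
Let ${\cal G}$ be the event that $|s{\bf B}(t)|\le12+|t|/2$ for all $t$. On ${\cal G}$ we have $Z\in{\cal C}_{13}$. Applying the exponential martingale bound to each component, sign and half line shows that ${\cal G}$ fails with probability at most $12e^{-4/s^2}$.

By (\ref{height}), $\Prob(m>y)\sim e^{-ky}$ uniformly in $y\ge0$. In particular, heights above $L$ have probability $O(e^{-4/s^2})$. Equation (\ref{crit}) therefore gives
\begin{equation}\label{ppm}
p_\pm=e^{O(kb^{3/2})+o(1)}\big\langle e^{-k\Lambda+\gamma kb\Gamma}\,{\bf 1}_{\cal G}\big\rangle+O(e^{-4/s^2}).
\end{equation}
The terms of order $e^{-4/s^2}$ are negligible, because $s^2\ln p(\mu)\to-2{\cal E}_*>-2$.

Since $\Gamma$ is bounded on ${\cal G}$, we have $\ln p_\pm=\ln p(\mu)+O(kb)+o(1)\sim\ln p(\mu)$. Hence $\ln(\langle T\rangle/R)\sim2\mu\ell$. For fixed $\theta>0$, Eq.~(\ref{local}) gives $\ln[{\cal T}(F+\theta\delta\ell)/R]\sim2\theta\mu\ell$, and (\ref{main1}) follows.

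If $\sigma^2\ge c_0\epsilon$, then $kb$ is bounded and $kb^{3/2}\to0$. Under the weight $e^{-k\Lambda}/p(\mu)$ the shape $Z$ converges in probability to $Z_*$. As $Z_*$ is even, $\Gamma\to0$ in probability. Bounded convergence in (\ref{ppm}) gives $p_\pm\sim p(\mu)$, and (\ref{caseB}) gives (\ref{main2}). This completes the proof of both statements.

\subsection{Explicit forms and dependence on dissipation}

First keep $\sigma$ fixed, so that the stationary law of the noise does not change with $\tau_c$. Then $\mu\to0$, and (\ref{main1}) reads
\begin{equation}\label{fixed}
\langle T\rangle={\cal T}(F)+\ell(0)\,{\cal T}'(F)\left(\frac{\sigma^4g(F)^4}{a}\right)^{1/5}\left(\frac{\beta}{\tau_c}\right)^{2/5}[1+o(1)].
\end{equation}
Thus $\langle T\rangle$ has no expansion in integer powers of $1/\tau_c$. The shift is an extrapolation length, like the Milne length found for fast noise \cite{dhl}. It crosses over at $\sigma^2\asymp\epsilon^{2/3}$, and for weaker noise
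\[
\Delta\sim{\cal E}_*\,[\epsilon^2f(F)^2/a]^{1/3}.
\]

Next take Ornstein--Uhlenbeck noise with stationary correlation $(D/\tau_c)e^{-|t|/\tau_c}$ in physical time, and keep $D$ and $\beta$ fixed. Then $f=\xi$, $g=1$ and $\sigma^2=2D/\tau_c$, so (\ref{main2}) applies. Laplace's method in (\ref{calT}), and $\kappa=2F/\sigma^2+O(1)$, give
\[
\tau_c{\cal T}(F)\sim\frac{\sqrt{2\pi D\tau_c}}{F}\,e^{F^2\tau_c/2D},\qquad \mu^{5/3}=\frac1{2D}\left(\frac{\beta^2F^5\tau_c}{a}\right)^{1/3}+o(1).
\]
With (\ref{pasym}), the rate in physical time, ${\cal K}=1/(\tau_c\langle T\rangle)$, satisfies as $\tau_c\to\infty$
\begin{equation}\label{ou}
{\cal K}\sim\frac{A}{\sqrt\pi}\,\frac{(aF)^{1/6}}{\beta^{1/3}\,\tau_c^{2/3}}\,\exp\left[-\frac{F^2\tau_c}{2D}-\frac{{\cal E}_*}{D}\left(\frac{\beta^2F^5\tau_c}{a}\right)^{1/3}\right].
\end{equation}

The two terms in the exponent have the form found at weak noise in Refs.~\cite{bmn,wkl}. The coefficient $0.8120$ computed numerically in Ref.~\cite{wkl} lies just below our variational bound on ${\cal E}_*$. Equation (\ref{ou}) holds at every fixed $D$, and it shows that the exponent has no further term of order $1/D$. Its prefactor is proportional to $\tau_c^{-2/3}$ and independent of $D$, whereas the adiabatic prefactor is proportional to $(D\tau_c)^{-1/2}$.

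We finally consider the turnover reported in Ref.~\cite{banik}. Suppose that $V'$ increases up to $x_c$ and decreases from there to $x_e$. Let $\xi(t)$ be \emph{any} continuous noise path, and let $x(t)$ be the motion at dissipation $\beta$. For $\beta'>\beta$ put $y=x_c+(\beta/\beta')(x-x_c)$. This point lies between $x$ and $x_c$, so
\[
\beta'\dot y=\xi-V'(x)\ge\xi-V'(y),\qquad y(0)\ge x(0).
\]
The motion at dissipation $\beta'$ therefore stays below $y$, and $y<x_e$ until $x$ has escaped. The escape time is thus nondecreasing in $\beta$, path by path. For such potentials the first-passage rate of the overdamped equation has no turnover, whatever the law of the noise.

\section{Conclusions}

We have determined the rate at which a slow diffusion noise drives an overdamped particle out of a smooth well. No closure approximation and no linearization of the potential were used. The results are the following.

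(i) The threshold force is shifted by $\delta\,\ell(\mu)$, uniformly in the noise strength [Eq.~(\ref{main1})]. The function $\ell$ is the same for Gaussian and non-Gaussian noise.

(ii) At fixed noise variance the relative correction to the adiabatic time is of order $\tau_c^{-2/5}$ [Eq.~(\ref{fixed})]. The known $\tau_c^{-2/3}$ law is the weak-noise end of the same function.

(iii) When the noise intensity stays away from zero, the rate is asymptotically the adiabatic rate times $p(\mu)$ [Eq.~(\ref{main2})].

(iv) For Ornstein--Uhlenbeck noise of fixed intensity, Eq.~(\ref{ou}) gives the rate with a relative error that tends to zero.

The numbers $\ell(0)$ and $A$ are defined exactly, but we have not evaluated them numerically. For $\sigma^2\ll\epsilon$ we obtain the shift but not the prefactor. The asymptotic formulas assume diffusion noise, and differentiable or non-Markovian noise needs a separate treatment. Equation (\ref{fixed}) does not require escape to be rare, so persistent active particles and bistable circuits driven by filtered noise are natural systems in which to test it.

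\appendix

\section{Estimates for the noise}

For $z$ near $F$ and $0\le y\le z$ we have $U(z)-U(z-y)\asymp y$ and $|U'(z)-U'(z-y)|\le Cy$. Hence
\[
\frac{S(z)}{S'(z)}=\int_0^ze^{-[U(z)-U(z-y)]/\sigma^2}dy\asymp\sigma^2,\qquad \Big(\frac{S}{S'}\Big)'=O(\sigma^2).
\]
This gives $\kappa\asymp\sigma^{-2}$ and the first relation in (\ref{local}). Since $(S/S')'=1-\sigma^{-2}U'S/S'$, it also gives $\kappa=U'(F)/\sigma^2+O(1)$.

Near zero $U\le C\xi^2$, so $M(z)\ge c/\sigma$ and $M'/M\le C$ for $z$ near $F$. Thus $M(z)=M(F)[1+O(z-F)]$, which gives the second relation in (\ref{local}). We also obtain $R\ge c\sigma e^{U(F)/\sigma^2}\ge c$.

Clearly ${\cal T}(F)\le R$. Apply (\ref{local}) at $z=F-r$ with $r$ small and fixed. This shows that ${\cal T}(F)\asymp R$ and, since $r$ is arbitrary, that ${\cal T}(F)\sim R$ as $\sigma\to0$.

The mean time to descend from $F$ to $z_-$ is $\int_{z_-}^F[M(\infty)-M]\,dS$. It is at most $C/\sigma^2$, because
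\[
\int_z^\infty e^{-[U(y)-U(z)]/\sigma^2}dy\le\int_z^\infty e^{-[U(y)-U(z)]}dy\le C .
\]

\section{The optimal shape of a peak}

Let ${\cal W}$ be the space of continuous functions $h$ with $h(0)=0$ and $h(t)=o(|t|)$ at infinity. Its norm is $\|h\|=\sup|h(t)|/(1+|t|)$. Put $Z^h=|t|-h$ and $J(h)=\frac12\int\dot h^2$. For $J(h)<\infty$ and any density $\rho=\psi^2$ with ${\cal E}(\rho)<\infty$, integration by parts on each half line gives
\begin{equation}\label{square}
J(h)+2\int(\dot\psi^2+Z^h\psi^2)=2{\cal E}(\rho)+\frac12\int(\dot Z^h-2P+1)^2 .
\end{equation}

The minimum in (\ref{var}) is attained. Indeed, with the median at zero we have $\int P(1-P)\ge\frac12\int|t|\rho$, so a minimizing sequence of functions $\psi$ is compact in $L^2$, and ${\cal E}$ is lower semicontinuous.

By (\ref{square}), the minimum of $J(h)+2\Lambda(Z^h)$ is $2{\cal E}_*$. It is attained exactly when $\dot Z^h=2P-1$ for a minimizer $\rho$ of ${\cal E}$. In that case $\sqrt\rho$ is the ground state of $Z^h$, so $\rho$ is positive and smooth.

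This is the one-dimensional Schr\"odinger--Newton problem \cite{cs}. Uniqueness follows from displacement convexity \cite{mccann}. Put $r(y)=\rho(P^{-1}(y))$. Then
\[
{\cal E}=\int_0^1\Big[\frac{r'(y)^2}{4}+\frac{y(1-y)}{r(y)}\Big]dy,\qquad r(0)=r(1)=0 .
\]
Conversely, each such positive $r$ determines $\rho$ up to translation, through $dt=dy/r$. The functional is strictly convex in $r$. So the minimizer is unique up to translation, and its centered version $\rho_*$ is even. We put $Z_*(t)=\int_0^t(2P_*-1)$. It is even and convex, with $\ddot Z_*=2\rho_*$.

For a vector path ${\bf h}\in{\cal W}^3$, let $h=-{\rm sgn}(t)\,{\bf h}\cdot{\bf n}$. Then $|{\bf h}+t{\bf n}|\ge Z^h$ and $J({\bf h})\ge J(h)$. Hence
\[
J({\bf h})+2\Lambda(|{\bf h}+t{\bf n}|)\ge2{\cal E}_* .
\]
Equality requires that ${\bf h}$ be parallel to ${\bf n}$, that $h$ be a minimizer, and that $Z^h\ge0$. The last condition selects $Z^h=Z_*$, and this choice does give equality.

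The functional $\Lambda(|{\bf h}+t{\bf n}|)$ is nonnegative. It is continuous on ${\cal W}^3$, because the shapes belonging to a convergent sequence lie in one class ${\cal C}_K$. Schilder's theorem and Varadhan's lemma \cite{ds} now give, in case B,
\[
s^2\ln p(\mu)\to-2{\cal E}_* .
\]
They also show that the shapes outside any fixed $\|\cdot\|$-neighborhood of $Z_*$ contribute a fraction $O(e^{-c/s^2})$ of the average (\ref{pscaled}).

\section{Calculation of the prefactor}

We work in case B, where $k=2/s^2$. The symbols $\rho,P,u$ now refer to $Z_*$.

\emph{The Hessian.} Let $\Lambda_j,\psi_j$, $j\ge0$, be the eigenvalues and normalized eigenfunctions of $-d^2/dt^2+Z_*$. The lowest eigenvalue is simple and isolated, and perturbations in ${\cal W}$ are form bounded. So $\Lambda$ is analytic near $Z_*$. The Hessian of $J+2\Lambda$, acting on $\dot h\in L^2$, is $1-{\cal L}\ge0$, where
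\begin{equation}\label{Lop}
(\dot h,{\cal L}\dot h)=4\sum_{j\ge1}\frac{(\psi_j,h\psi_0)^2}{\Lambda_j-\Lambda_0}.
\end{equation}
The operator ${\cal L}$ is of trace class, as is every operator induced by a continuous quadratic form on Wiener space \cite{kuo}.

We show that the kernel of $1-{\cal L}$ is spanned by $\rho$. Under the perturbation $-h$ of $Z_*$, let $w$ and $q$ be the first-order changes of $u$ and $\ln\rho$. Let $\rho\zeta$ be that of $P$. Then
\[
\frac{d}{dt}(\rho w)=\rho\Big(h-\int\rho h\Big),\qquad \dot q=-2w,\qquad \frac{d}{dt}(\rho\zeta)=\rho q .
\]
By (\ref{solve}) these functions grow at most polynomially, which justifies the integrations by parts below. First-order perturbation theory gives $(\dot h_1,{\cal L}\dot h)=2\int\rho qh_1$, and so
\begin{equation}\label{Lid}
{\cal L}\dot h=-2\rho\zeta,\qquad (\dot h,{\cal L}\dot h)=\int\rho\,\dot q^2 .
\end{equation}

Differentiating (\ref{ric}), with $\dot Z_*=2P-1$, we find
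\[
\rho\dot u=P(1-P),\qquad \frac{d}{dt}(\rho\ddot u)=2\rho\dot u^2-2\rho^2 .
\]
Now $\dot q=(\ddot\zeta-2u\dot\zeta)-2\dot u\zeta$. Squaring and integrating the cross term by parts gives
\[
\int\rho\,\dot q^2-4\int\rho^2\zeta^2=\int\rho\,(\ddot\zeta-2u\dot\zeta)^2+4\int P(1-P)\,\dot\zeta^2 .
\]
If ${\cal L}\dot h=\dot h$, the left side vanishes by (\ref{Lid}). Then $\zeta$ is constant and $\dot h$ is a multiple of $\rho$. Conversely, $\dot h=-2\rho$ generates translations and gives $\zeta=1$, so it lies in the kernel.

Let $\det'$ denote the Fredholm determinant on the orthogonal complement of $\rho_*$. We have shown that the number
\begin{equation}\label{A}
A=\left[\frac{\int\rho_*^2\,dt}{2\pi\det'(1-{\cal L})}\right]^{1/2}
\end{equation}
is finite and positive.

\emph{Removal of the translation mode.} We use the law of a drifted Brownian motion seen from its maximum (Ref.~\cite{eks}, and Corollary 1 of Ref.~\cite{ei}) in the following form. Let $W$ be a two-sided scalar Brownian motion and $Z=|s{\bf B}+t{\bf n}|$. If a nonnegative functional satisfies ${\cal F}(Z+y)=e^{-ky}{\cal F}(Z)$ for constants $y$, then
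\begin{equation}\label{shift}
\big\langle{\cal F}(|t|-sW)\big\rangle=k\int d\theta\,\big\langle{\cal F}(Z(\cdot+\theta))\big\rangle .
\end{equation}

We fix the translation by the usual collective coordinate device. Let
\[
{\cal N}(Z)=-\int\dot\rho\,Z,\qquad {\cal N}_1(Z)=\int\ddot\rho\,Z .
\]
Then ${\cal N}_1$ is the derivative of ${\cal N}$ under translation of $Z$. It is positive on all translates of $Z_*$. Moreover ${\cal N}(Z_*)=0$ and ${\cal N}_1(Z_*)=2\int\rho^2$.

Let $\omega(Z)\in[0,1]$ be a continuous function of $\|Z-Z(0)-Z_*\|$ that equals one below $\eta/2$ and zero above $\eta$. Here $\eta<Z_*(1)/2$ is small and fixed. In (\ref{shift}) choose
\[
{\cal F}=e^{-k\Lambda}\,\omega\,|{\cal N}_1|\,\frac{e^{-{\cal N}^2/2s^2}}{\sqrt{2\pi}\,s}.
\]
Since $\Lambda$ is translation invariant, the right side is $k\langle e^{-k\Lambda}\nu(Z)\rangle$, where $\nu$ is the $\theta$-integral of the remaining factors.

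Suppose that two translates of one path, a distance $\theta$ apart, both have $\omega>0$. Comparing the increments between their origins gives $Z_*(\theta)\le\eta(1+|\theta|)$, and convexity forces $|\theta|<1$. Hence $\nu\le C/s$ for every path.

For $Z$ in a small fixed neighborhood of $Z_*$, only $|\theta|<1$ contributes, and ${\cal N}$ increases with $\theta$ there. Also $\omega=1$ on a fixed interval about $\theta=0$, at whose ends ${\cal N}$ has opposite signs and is bounded away from zero. Taking ${\cal N}$ as the integration variable gives $\nu\to1$ uniformly on this neighborhood. By the concentration estimate of Appendix B, the right side of (\ref{shift}) is asymptotic to $k\,p(\mu)$.

\emph{The Gaussian integral.} The left side of (\ref{shift}) equals
\[
\frac{1}{\sqrt{2\pi}\,s}\big\langle\omega\,|{\cal N}_1|\,e^{-\Psi(sW)/s^2}\big\rangle,\qquad \Psi(h)=2\Lambda(Z^h)+\tfrac12{\cal N}(Z^h)^2 .
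\]
On the support of $\omega$, the function $\Psi$ is smooth and bounded. The sum $J+\Psi$ has a unique minimum $2{\cal E}_*$, at $Z^h=Z_*$. Since ${\cal N}(Z^h)=-\int\rho\dot h$, its Hessian is $1-{\cal L}+\rho\otimes\rho$. This is positive definite, with determinant $\det'(1-{\cal L})\int\rho^2$.

Laplace's method for Gaussian measures \cite{er,pf} therefore applies. Explicitly, Schilder's theorem restricts the average to a small ball about the minimizer, and the Cameron--Martin shift removes the linear term. On a ball of radius $r$ the remainder in the exponent is at most $Cr\|W\|^2$, and it tends to zero pointwise as $s\to0$. For small $r$, H\"older's inequality and Fernique's theorem give an integrable bound. We obtain
\[
\frac{2}{s^2}\,p(\mu)\sim\frac{2\int\rho^2}{\sqrt{2\pi}\,s}\,\Big[{\det}'(1-{\cal L})\int\rho^2\Big]^{-1/2}e^{-2{\cal E}_*/s^2}.
\]
With $s=\mu^{-5/6}$ this is Eq.~(\ref{pasym}).

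\end{document}
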